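\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\renewcommand{\theparagraph}{\arabic{paragraph}.}
\def\bM{\boldsymbol M}
\def\bN{\boldsymbol N}
\def\bl{\boldsymbol\lambda}
\def\eps{\varepsilon}
\def\vfi{\varphi}
\def\mC{\mathbb C}
\def\mZ{\mathbb Z}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{THE GORYACHEV--CHAPLYGIN CASE AND THE COMPLETE LIST OF INTEGRABLE QUATERNION TOPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all integrable cases of the quaternion Euler--Poisson equations, which describe a rigid body in a potential linear in the Rodrigues--Hamilton parameters. The Goryachev--Chaplygin case of Borisov and Mamaev, the Kovalevskaya case and the spherical top are the only ones. If the moments of inertia are distinct, there is not even one real-analytic or real-meromorphic integral independent of the energy. This proves a conjecture stated by Borisov and Mamaev in 2002. No smallness or genericity of the parameters is assumed.
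\end{abstract}

Borisov and Mamaev~\cite{BM} showed that in quaternion form the Goryachev--Chaplygin top is a general integrable case with three degrees of freedom. They conjectured that for an asymmetric body neither of the two additional integrals exists, and the conjecture was repeated in~\cite{BBM}. In this paper we strengthen their result to a necessary and sufficient condition for integrability, and we prove the conjecture. To exclude a single integral in three degrees of freedom it is not enough to show that a monodromy group is noncommutative. We show that it has a Zariski dense orbit. The orbit is found at infinite energy and then carried to energies near a real separatrix.

\paragraph{}
Let $\bM$ be the angular momentum in the body axes, and let $\Lambda=\lambda_0+\bl$, $\bl=(\lambda_1,\lambda_2,\lambda_3)$, be the unit quaternion of the body. The Hamiltonian is
$$
H=\frac12({\bf A}\bM,\bM)+\sum_{i=0}^3r_i\lambda_i,\qquad
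{\bf A}=\operatorname{diag}(a_1,a_2,a_3),\quad a_i>0,
$$
where the $r_i$ are not all zero. Left multiplication of $\Lambda$ by a constant unit quaternion turns the potential into $r\lambda_0$ with $r>0$, see~\cite{BM}. The equations of motion on $\mathbb R^3\times S^3=T^*S^3$ are then
\begin{equation}\label{eq}
\begin{gathered}
\dot\bM=\bM\times{\bf A}\bM+\frac r2\bl,\\
\dot\lambda_0=-\frac12(\bl,{\bf A}\bM),\qquad
\dot\bl=\frac12\bl\times{\bf A}\bM+\frac12\lambda_0{\bf A}\bM .
\end{gathered}
\end{equation}
The momentum in the fixed axes, $\bN=\Lambda\bM\Lambda^{-1}$, satisfies $\dot\bN=\frac r2\bl$. Hence for $a_1=a_2$ there is the linear integral
$$
F_1=M_3-N_3 .
$$

On the invariant surface $M_k=\lambda_k=0$ $(k\in\{1,2,3\},\ k\ne j)$ the body moves as a pendulum about the $j$th axis. Let $\Sigma_j$ be the separatrix $H=r$ of this pendulum. It is a figure eight passing through the equilibrium $\bM=0$, $\lambda_0=1$. We call a function real-meromorphic if it is locally a quotient of real-analytic functions.

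\begin{thm}
Let $U$ be a connected open subset of $T^*S^3$ containing $\Sigma_1\cup\Sigma_2\cup\Sigma_3$, for example the whole phase space.
\begin{enumerate}
\item If $a_1,a_2,a_3$ are pairwise distinct, every real-meromorphic first integral of~\eqref{eq} on $U$ is functionally dependent on $H$.
\item If $a_1=a_2$ and $a_3/a_1\notin\{1,2,4\}$, every such integral is functionally dependent on $H$ and $F_1$.
\item If $a_1=a_2$ and $a_3/a_1\in\{1,2,4\}$, there are three independent commuting polynomial integrals.
\end{enumerate}
\end{thm}

Part~3 is due to Borisov and Mamaev, see \cite{BM,BBM}. Later work added further terms to these integrable Hamiltonians and to their reductions \cite{BBM,ST}, but did not decide whether the list is complete.

For the ordinary heavy top the corresponding question was settled by Ziglin \cite{Z80,Z82,Z97}. Maciejewski and Przybylska~\cite{MP} gave another proof for the symmetric body. Those results concern two degrees of freedom. For $a_1=a_2$, reduction at $F_1=0$ gives a symmetric heavy top with zero area constant~\cite{BM}. Thus, for integrals commuting with $F_1$, part~2 is essentially contained in~\cite{Z97}. We do not assume that the integrals commute. Part~1 is the main new statement, and there the system has no cyclic variable to reduce.

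From \cite{Z82,Z97} we take the use of the monodromy along pendulum motions, and the idea of reaching real integrals through loops that stay near a real separatrix.

\paragraph{}
For completeness we verify part~3. Put $a_1=a_2=1$ and
$$
z=M_1+iM_2,\quad s=N_1+iN_2,\quad \ell=\lambda_1+i\lambda_2,\quad k=\lambda_0+i\lambda_3 .
$$
For $a_3=1$ the vector $\bM-\bN$ is constant, and we take $F_2=|\bM-\bN|^2$. For $a_3=4$, direct differentiation shows that
$$
F_2=M_3|z|^2+r\Im(\bar\ell z)
$$
is an integral. This is the Goryachev--Chaplygin case.

For $a_3=2$, the Kovalevskaya case, the identity $\bN\Lambda=\Lambda\bM$ gives
$$
\bar s\ell=z\bar\ell+iF_1\bar k,\qquad s\bar k=zk-i(M_3+N_3)\ell .
$$
Let $\Phi=z\bar s+2r\bar k$ and $\Psi=(M_3+N_3)|z|^2+4r\Im(\bar\ell z)$. Then
$$
\dot\Phi=-iM_3\Phi+\frac{ir}2F_1\bar k,\qquad
\dot\Psi=r(M_3+N_3)\Re(\bar z\ell)-r\lambda_3|z|^2 ,
$$
and it follows that $F_2=|\Phi|^2-F_1\Psi$ is an integral.

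In each case $F_2$ is invariant under the simultaneous rotation of $\bM$ and $\bl$ about the third axis, which is the flow of $F_1$. The terms of $F_2$ of highest degree in $\bM$ are $|\bM-\bN|^2$, $M_3|z|^2$ and $|z|^4$ respectively. They are independent of the kinetic energy and $F_1$, so $H,F_1,F_2$ are independent.

\paragraph{}
We turn to parts 1 and 2. Choose any principal axis and number it first. After rescaling $\bM$ and time we may assume that
$$
{\bf A}=\operatorname{diag}(1,\alpha,\beta),\qquad r=4 .
$$
Thus $\alpha,\beta$ are the ratios of the other two $a_i$ to the chosen one. The pendulum motions are
$$
\lambda_0=\cos\vfi,\quad\lambda_1=\sin\vfi,\quad M_1=2W,\qquad \dot\vfi=W,\quad\dot W=\sin\vfi .
$$
For $h>1$ the complex phase curve
$$
C_h:\quad \tfrac12W^2+\cos\vfi=h,\qquad\vfi\in\mC/2\pi\mZ,
$$
is an elliptic curve with two points removed. The separatrix corresponds to $h=1$.

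The variational equations along $C_h$ split into a part tangent to the pendulum surface and a normal part. For the variations $u,v,\xi,\eta$ of $M_2,M_3,\lambda_2,\lambda_3$ the normal part is
\begin{equation}\label{nve}
\begin{aligned}
\dot u&=2(1-\beta)Wv+2\xi,&\quad
\dot\xi&=W\eta+\tfrac12(\alpha u\cos\vfi-\beta v\sin\vfi),\\
\dot v&=2(\alpha-1)Wu+2\eta,&
\dot\eta&=-W\xi+\tfrac12(\alpha u\sin\vfi+\beta v\cos\vfi).
\end{aligned}
\end{equation}
Where $W\ne0$ we use the variables
$$
m_\pm=u\pm iv,\qquad n_\pm=e^{\pm2i\vfi}m_\pm\mp4iWe^{\pm i\vfi}(\xi\pm i\eta).
$$
With $\sigma=\alpha+\beta-2$ and $\tau=\alpha-\beta$, equations~\eqref{nve} give
$$
\dot n_\pm=2(\xi\pm i\eta),\qquad \dot m_\pm=\dot n_\pm\pm iW(\sigma m_\pm+\tau m_\mp).
$$
Now put
$$
w=\frac{e^{i\vfi}}{2h},\qquad\eps=\frac1{4h^2},\qquad\Delta=1-w-\frac\eps w,\qquad\theta=w\frac d{dw}.
$$
Then $W^2=2h\Delta$ and $d/dt=iW\theta$. For $Y=(m_+,m_-,n_+,n_-)$ we obtain the Fuchsian system
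\begin{equation}\label{fuchs}
\begin{aligned}
\theta m_+&=\sigma m_++\tau m_--pm_++qn_+,&\quad\theta n_+&=-pm_++qn_+,\\
\theta m_-&=-\tau m_+-\sigma m_-+qm_--pn_-,&\theta n_-&=qm_--pn_-,
\end{aligned}
\end{equation}
where
$$
p=\frac w{2\Delta},\qquad q=\frac\eps{2w\Delta},\qquad q-p=\frac{\theta\Delta}{2\Delta}.
$$
It preserves the symplectic form
$$
\omega=\Delta^{-1/2}(dm_+\wedge dm_--dn_+\wedge dn_-),
$$
so its monodromy preserves $\omega$ up to sign. It is also invariant under the substitution $w\to\eps/w$ combined with the interchange of the indices $\pm$.

Define $\delta$ and $\nu$, up to sign, by
\begin{equation}\label{dn}
\begin{aligned}
\delta^2&=\sigma^2-\tau^2=4(\alpha-1)(\beta-1),\\
\nu^2&=\tfrac14+4\delta^2+2\sigma=\tfrac14(8\alpha-7)(8\beta-7).
\end{aligned}
\end{equation}
The matrix $B=\left(\begin{smallmatrix}\sigma&\tau\\-\tau&-\sigma\end{smallmatrix}\right)$ satisfies $B^2=\delta^2I$. At $w=\infty$ we have $p=-\frac12$, $q=0$, and the matrix of~\eqref{fuchs} has the eigenvalues
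\begin{equation}\label{inf}
0,\qquad\tfrac12,\qquad\tfrac14\pm\tfrac\nu2 .
\end{equation}
The other singular points are $0$ and $w_\pm=\frac12(1\pm\sqrt{1-4\eps})$. At a simple zero of $\Delta$ the residue has the eigenvalues $0,\frac12$ on each of the planes $(m_+,n_+)$ and $(m_-,n_-)$.

\paragraph{}
For a group $G\subset GL(4,\mC)$ let $d(G)$ be the largest dimension of the Zariski closure of an orbit. It does not change on passing to a subgroup of finite index. Let $G_\eps$ be the monodromy group of~\eqref{fuchs}. Since $C_h$ is a double cover of the $w$-plane, the monodromy group of~\eqref{nve} on $C_h$ is a subgroup of $G_\eps$ of index at most two.

We use Ziglin's lemma~\cite{Z82} in the following form. \emph{If $k$ germs of meromorphic functions at $0\in\mC^n$ are functionally independent, then there are $k$ polynomials in these germs whose initial forms are algebraically independent.} The initial form of $f/g$ is the quotient of the lowest homogeneous terms of $f$ and $g$.

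\begin{lem}\label{count}
Suppose that $d(G_\eps)\ge d$ for all but countably many $\eps\in(0,\frac14)$. Then system~\eqref{eq} has at most $5-d$ independent real-meromorphic integrals on $U$.
\end{lem}

Indeed, $k$ such integrals extend to independent meromorphic integrals on a connected complex neighbourhood of the separatrix. Choose $\rho>0$ small, and then $h>1$ so close to $1$ that $\operatorname{arccosh}h<\rho$. The part $|\Im\vfi|<\rho$ of $C_h$ then lies in this neighbourhood. It contains both branch points of the projection to $\vfi$, so it is a deformation retract of $C_h$. We may also choose $h$ so that $d(G_\eps)\ge d$.

Take a hypersurface transverse to the flow at a point of this part of $C_h$. The restrictions of the integrals to it are independent, and they are invariant under the holonomy along every loop in this part. By Ziglin's lemma the linear holonomy group has $k$ algebraically independent rational invariants on $\mC^5=\mC\oplus\mC^4$. This group acts trivially on the first summand, which is the variation of the energy. On the second it acts as the whole monodromy group of~\eqref{nve}. Generic orbits of its Zariski closure have dimension at least $d$, so $k\le5-d$.

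\paragraph{}
Now let $\eps$ range over the complex disc $|\eps|<\frac14$. There $|w_-|<\frac12$, $\Re w_+>\frac12$ and $|w_+|<2$. Take $w=-\frac12$ as the base point. Let $R(\eps)$ be the monodromy of~\eqref{fuchs} along the circle $|w|=\frac12$. Let $T(\eps)$ be the monodromy along the circle $|w|=2$, joined to the base point by a real segment. Both circles are oriented counterclockwise. These matrices are holomorphic in the whole disc, and $S=TR^{-1}$ is conjugate to the local monodromy at $w_+$. Put
$$
\Gamma_\eps=\langle R(\eps),T(\eps)\rangle\subset G_\eps .
$$
At $\eps=0$, which corresponds to infinite energy, the singular points are $0,1,\infty$, and $\Gamma_0=G_0$.

We need two general facts.

\begin{lem}\label{semi}
Let $Y_1(\eps),Y_2(\eps),\dots$ be holomorphic $\mC^4$-valued functions on a disc, and let $D(\eps)$ be the dimension of the Zariski closure of $\{Y_j(\eps)\}$. For each $\eps_0$ we have $D(\eps)\ge D(\eps_0)$ outside a countable set. In particular, $d(\Gamma_\eps)\ge d(\Gamma_{\eps_0})$ for all but countably many $\eps$.
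\end{lem}

Indeed, consider the matrix of values at the points $Y_j(\eps)$ of all monomials of degree at most $k$. Its rank is the Hilbert function of the closure, which grows as $k^{D(\eps)}$. For each $k$ this rank can fall below its value at $\eps_0$ only at the zeros of a holomorphic minor that is nonzero at $\eps_0$. For the last assertion apply all words in $R^{\pm1},T^{\pm1}$ to a fixed vector.

\begin{lem}\label{heis}
Let a group $G$ preserve a symplectic form on $V=\mC^4$ up to sign and leave a line $L$ invariant. Suppose that
\begin{enumerate}
\item[(i)] $L^\perp/L$ is irreducible;
\item[(ii)] $V/L$ contains no invariant line complementary to $L^\perp/L$.
\end{enumerate}
Then the Zariski closure $\overline G$ contains a subgroup that is transitive on every hyperplane $y+L^\perp$, $y\notin L^\perp$. In particular, $d(G)\ge3$.
\end{lem}

Indeed, the symplectic maps acting trivially on $L$, $L^\perp/L$ and $V/L^\perp$ form a Heisenberg group $\mathcal H$, which is transitive on these hyperplanes. The kernel $\mathcal K$ of the action of $\overline G$ on these three spaces is a closed subgroup of $\mathcal H$. Its image in $\mathcal H/[\mathcal H,\mathcal H]\simeq L^\perp/L$ is a $\overline G$-invariant linear subspace.

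If the image is zero, then $\overline G$ acts on $V/L$ through $\overline G/\mathcal K$. This quotient has a faithful semisimple representation by~(i), so it is reductive. Then $V/L$ splits, contrary to~(ii). Hence the image is all of $L^\perp/L$, and taking commutators gives $\mathcal K=\mathcal H$.

\paragraph{The limit of infinite energy.}
At $\eps=0$ we have $q=0$ and $p=p_0=\dfrac w{2(1-w)}$, so the system is block triangular:
\begin{equation}\label{lim}
\theta\binom{m_+}{m_-}=B\binom{m_+}{m_-}-p_0\binom{m_+}{n_-},\qquad
\theta n_\pm=-p_0\begin{cases}m_+,\\ n_-.\end{cases}
\end{equation}
The $n_+$-axis is an invariant line $L$, and $L^\perp=\{n_-=0\}$. The function
$$
J=(1-w)^{-1/2}n_-
$$
is constant on solutions. Consider the conditions
\begin{equation}\label{cond}
\text{(a) }\ \delta\notin\mZ,\qquad
\text{(b) }\ 2\delta\pm\nu\notin\tfrac12+\mZ,\qquad
\text{(c) }\ \pm\nu\notin\{\tfrac52,\tfrac92,\tfrac{13}2,\dots\},
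\end{equation}
where both signs are meant.

\begin{lem}\label{zero}
Under condition~(b) the group $\Gamma_0$ is irreducible on $L^\perp/L$. Under (a), (b) and (c) it satisfies both hypotheses of Lemma~\ref{heis}.
\end{lem}

Indeed, on $L^\perp/L$ the eigenvalues of $R$, $S$ and $T$ are $e^{\pm2\pi i\delta}$, $\pm1$ and $e^{2\pi i(1/4\pm\nu/2)}$ respectively. On an invariant line the relation $T=SR$ would contradict~(b).

Suppose that (ii) fails. Then the subsystem of~\eqref{lim} for $m_+,m_-,n_-$ has a solution
$$
(m_+,m_-,n_-)=(1-w)^{1/2}(P_+,P_-,1)
$$
with single-valued $P_\pm$. The system is Fuchsian, so $P_\pm$ are rational. They have no pole at $w=1$, where the exponents are $0$ and $\frac12$. They have no pole at $w=0$, where the exponents are $0$ and $\pm\delta\notin\mZ$. So they are polynomials.

Since $B$ is invertible, $P_\pm(0)=0$. They are not both zero, because of the term $p_0n_-$ in~\eqref{lim}. Their larger degree is therefore some $k\ge1$. The exponent $k+\frac12$ must occur in~\eqref{inf}, so $\pm\nu=2k+\frac12$. This contradicts~(c).

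The limit group still has the invariant $J^2$. The next lemma shows how it is lost at finite energy.

\begin{lem}\label{eig}
Let $\delta\notin\mZ$ and $\nu^2\ne\frac{25}4$. For small $\eps$ the matrix $R(\eps)$ has a holomorphic eigenvector $Y(\eps)$ with $J(Y(0))\ne0$, whose eigenvalue is
$$
\mu(\eps)=1+2\pi ic\,\eps+O(\eps^2),\qquad c=\frac{\nu^2-\frac{25}4}{8(1-\delta^2)}\ne0 .
$$
\end{lem}

Indeed, the eigenvalue $1$ of $R(0)$ is double. Its eigenspace $E$ is spanned by two solutions of~\eqref{lim} holomorphic at $w=0$. One is $Y_1=(0,0,1,0)$. The other, $Y_2$, has $Y_2(0)=(0,0,0,1)$ and $n_-=(1-w)^{1/2}$. For $Y_2$ the terms of first order in $w$ give
$$
\binom{m_+'(0)}{m_-'(0)}=(I-B)^{-1}\binom0{-1/2},\qquad m_-'(0)=\frac{\sigma-1}{2(1-\delta^2)} .
$$
On the circle $|w|=\frac12$ the solutions of~\eqref{fuchs} satisfy
$$
\theta J=\frac{qm_--(p-p_0)n_-}{(1-w)^{1/2}}
=\frac\eps{(1-w)^{1/2}}\Bigl(\frac{m_-}{2w(1-w)}-\frac{n_-}{2(1-w)^2}\Bigr)+O(\eps^2).
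$$
Integrating against $dw/w$ and using~\eqref{dn}, we get
$$
J(R'(0)Y_1)=0,\qquad J(R'(0)Y_2)=\pi i\bigl(m_-'(0)-1\bigr)=2\pi ic .
$$

The plane $E$ continues to a holomorphic family of spectral subspaces $E(\eps)$ of $R(\eps)$. In a holomorphic basis extending $Y_1,Y_2$, the restriction of $R(\eps)$ has the form $I+\eps K+O(\eps^2)$. Since $J\circ R(0)=J$, the last formulas give $J\circ K=2\pi ic\,J$ on $E$.

The function $\Delta^{1/2}$ is single-valued on the circle, so $R(\eps)$ is symplectic and has determinant $1$ on $E(\eps)$. Hence $\operatorname{tr}K=0$, and $K$ has the simple eigenvalues $\pm2\pi ic$. The line $J=0$ belongs to $-2\pi ic$, so the eigenvector for $2\pi ic$ has $J\ne0$. It continues holomorphically as an eigenvector of $(R(\eps)-I)/\eps$ on $E(\eps)$.

\begin{lem}\label{dense}
Under conditions~\eqref{cond} we have $d(\Gamma_\eps)=4$ for all but countably many $\eps$ in the disc $|\eps|<\frac14$.
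\end{lem}

Indeed, consider the vectors $j\,\gamma(\eps)Y(\eps)$, where $j=1,2,\dots$ and $\gamma$ runs over all words in $R^{\pm1},T^{\pm1}$. By Lemmas \ref{heis}--\ref{eig}, at $\eps=0$ their Zariski closure contains infinitely many parallel hyperplanes, so it is $\mC^4$. By Lemma~\ref{semi} they are dense for all small $\eps$ outside a countable set.

As $\mu$ is not constant, we can choose such an $\eps$ for which $\mu(\eps)$ is not a root of unity. Then the closure of the orbit of $Y(\eps)$ contains the whole line through $Y(\eps)$. Being invariant, it contains all the above vectors, and it equals $\mC^4$. Lemma~\ref{semi} extends the conclusion to the whole disc.

\paragraph{The asymmetric body.}
By Lemmas \ref{count} and~\ref{dense}, part~1 of the theorem follows from this statement: \emph{if $0<a_1<a_2<a_3$, then at least one of the three axes satisfies~\eqref{cond}.}

We begin with the second axis. Its ratios are $\alpha_0=a_1/a_2<1$ and $\beta_0=a_3/a_2>1$. Here $\delta$ is purely imaginary and nonzero, and $\nu$ is real or purely imaginary. So (a) and (b) hold. Condition~(c) holds unless
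\begin{equation}\label{exc}
(8\alpha_0-7)(8\beta_0-7)=(4k+1)^2\quad\text{for some integer }k\ge1 .
\end{equation}
Assume~\eqref{exc}. Then $0<8\alpha_0-7<1$, and therefore $\beta_0>4$.

The ratios for the third axis are $x=\alpha_0/\beta_0$ and $y=1/\beta_0$. They satisfy $\frac78y<x<y<\frac14$. Hence
$$
2\delta=4\sqrt{(1-x)(1-y)}\in(3,4),\qquad
\nu=4\sqrt{(\tfrac78-x)(\tfrac78-y)}\in(\tfrac52,\tfrac72),
$$
so (a) and (c) hold. The Cauchy--Schwarz inequality gives $2\delta-\nu>\frac12$, and clearly $2\delta-\nu<\frac32$. Also
$$
\tfrac{11}2<\tfrac{15}2-8y<2\delta+\nu<\tfrac{15}2-4(x+y)<\tfrac{15}2 .
$$
Thus (b) holds unless $2\delta+\nu=\frac{13}2$.

In that remaining case $y>\frac18$ and $x+y<\frac14$, whence $\frac{15}2<\beta_0<8$. Then $53<8\beta_0-7<57$. This forces $k=1$ in~\eqref{exc} and gives $\frac{53}{57}<\alpha_0<\frac{99}{106}$. The ratios $\alpha=1/\alpha_0$ and $\beta=\beta_0/\alpha_0$ for the first axis therefore satisfy
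$$
1.0707<\alpha<1.0755,\qquad 8.03<\beta<8.61 .
$$
By~\eqref{dn} we have $7.95<4\delta^2<9.2$ and $89.6<4\nu^2<99.3$. Hence
$$
\begin{gathered}
2.81<2\delta<3.04,\qquad 4.73<\nu<4.99,\\
7.54<\nu+2\delta<8.03,\qquad 1.69<\nu-2\delta<2.18 .
\end{gathered}
$$
All three conditions hold for the first axis, and part~1 is proved.

\paragraph{The symmetric body: rotation about the axis of symmetry.}
Let $a_1=a_2$ and $b=a_3/a_1\notin\{1,2,4\}$. The integrals $H$ and $F_1$ are independent. By Lemma~\ref{count} it is enough to find an axis for which $d(G_\eps)\ge3$ outside a countable set.

For the axis of symmetry, $\alpha=\beta=1/b$. \emph{If $2\alpha\notin\mZ$ and $\alpha\ne\frac14$, then $d(\Gamma_\eps)\ge3$ for all but countably many $\eps$.}

Indeed, now $\tau=0$, and system~\eqref{fuchs} splits into systems on the planes $V_\pm$ with coordinates $(m_\pm,n_\pm)$. These planes are Lagrangian and dual to each other. We have $\delta=2(\alpha-1)\notin\mZ$. Also $\nu=4\alpha-\frac72\ne\pm\frac52$, since $\alpha\ne\frac14,\frac32$. By Lemma~\ref{eig}, for small $\eps$ one of $\mu(\eps)^{\pm1}$ is an eigenvalue of $R$ on $V_+$.

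On $V_+$ the eigenvalues of $T$ are $1$ and $-e^{4\pi i\alpha}$, and those of $S$ are $\pm1$. Thus $\operatorname{tr}T\ne0$, and $\det R$ does not depend on $\eps$. A subgroup of $GL(2,\mC)$ whose Zariski closure does not contain $SL(2,\mC)$ is triangular, monomial or projectively finite. For the restriction of $\Gamma_\eps$ to $V_+$ these cases give the following.
\begin{itemize}
\item In the triangular case the eigenvalues of $R$ are those of $T$ up to sign.
\item In the monomial case $T$ is diagonal, because $\operatorname{tr}T\ne0$. Either the group is diagonal, which is the previous case, or $\operatorname{tr}R=0$.
\item In the projectively finite case the ratio of the eigenvalues of $R$ is a root of unity.
\end{itemize}
In all three cases the eigenvalues of $R$ lie in a countable set independent of $\eps$. Since $\mu$ is not constant, for some small $\eps$ the closure contains $SL(2,\mC)$. This group has three-dimensional orbits on $V_+\oplus V_+^*$. It remains to apply Lemma~\ref{semi}.

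\paragraph{The symmetric body: rotation about an equatorial axis.}
The values not yet covered are $b=2/j$ with integer $j\ge3$. For them we take an equatorial axis, so that $\alpha=1$ and $\beta=b\le\frac23$. Then $\delta=0$, and $\nu=\frac12\sqrt{8b-7}$ is purely imaginary and nonzero. The rotational symmetry gives the solution
$$
Y_0:\quad u=2W,\quad\xi=\sin\vfi,\quad v=\eta=0 .
$$
In the variables of~\eqref{fuchs} it is proportional to $\Delta^{1/2}(1,1,1,1)$. We apply Lemma~\ref{heis} to $G_\eps$, $0<\eps<\frac14$, and the line $L_0=\mC Y_0$.

Condition~(b) holds, so by Lemma~\ref{zero} the representation of $\Gamma_0$ has an irreducible two-dimensional composition factor. By the Jordan--H\"older theorem this factor is $L_0^\perp/L_0$. Two $2\times2$ matrices have a common eigenvector exactly when the determinant of their additive commutator vanishes. For $R$ and $T$ on $L_0^\perp/L_0$ this determinant is holomorphic in $\eps$ and nonzero at $0$. So (i) holds outside a countable set.

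Suppose that (ii) fails. Then there is a solution $Y$ with $\omega(Y_0,Y)\ne0$ which changes only by multiples of $Y_0$ along loops in $C_h$. Its component $v$ is single-valued and holomorphic on $C_h$.

The local monodromy at the puncture $w=\infty$ of $C_h$ is $T^2$. By~\eqref{inf} its eigenvalues are $1,1,-e^{\pm2\pi i\nu}$, and the last two differ from $1$. Since $(T^2-I)^2Y=0$, the solution $Y$ is a combination of those with exponents $0$ and $\frac12$. Thus $v=O(|w|^{1/2})$, that is, $v$ has at most a simple pole at this puncture. The symmetry $w\to\eps/w$ gives the same at the other puncture. By the Riemann--Roch theorem,
$$
v=v_0+v_1W,\qquad v_0,v_1=\mathrm{const}.
$$

On the other hand, put $X=2W\xi-u\sin\vfi$. For $\alpha=1$ equations~\eqref{nve} give
$$
\ddot v=bv\cos\vfi-X,\qquad \dot X=W^2\dot v+(b-2)Wv\sin\vfi ,
$$
and therefore
$$
\dddot v+(W^2-b\cos\vfi)\dot v+2(b-1)Wv\sin\vfi=0 .
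$$
Substituting $v=v_0+v_1W$, we obtain
$$
(b-1)\sin\vfi\,\bigl(2v_0W+v_1(2W^2-\cos\vfi)\bigr)=0 .
$$
Hence $v=0$, and then $\eta=X=0$. So $Y=f(t)Y_0$, and the equation $\dot u=2\xi$ shows that $f$ is constant. This contradicts $\omega(Y_0,Y)\ne0$.

Thus (ii) holds, and $d(G_\eps)\ge3$ for all but countably many $\eps\in(0,\frac14)$. This proves part~2 and completes the proof of the theorem.

\begin{rem}
In the Goryachev--Chaplygin case $\nu^2=\frac{25}4$ for every principal axis, which is exactly where the coefficient $c$ of Lemma~\ref{eig} vanishes. For the middle axis, $c$ also vanishes on a whole curve of asymmetric bodies ending at this case, namely~\eqref{exc} with $k=1$. The curves~\eqref{exc} are the reason why the proof needs more than one pendulum motion.
\end{rem}

\begin{rem}
The theorem concerns system~\eqref{eq} itself. We make no claim about integrals that are only smooth, or about Hamiltonians with additional gyrostatic or Sokolov terms.
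\end{rem}

\end{document}
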